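# Minimax and Efficient Empirical Bayes in Linear Regression with Arbitrary Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately an i.i.d. prior can be estimated in Bayesian linear regression when the design is fixed and arbitrary. The answer is governed by one explicit sequence: the sums $r_k$ of the $k$th powers of the entries of a ridge-whitened Gram matrix. For every design, a polynomial-time estimator recovers the $k$th cumulant of the prior with mean squared error $O(1/r_k)$. For every design with bounded signal-to-noise ratio, the same quantities bound the Fisher information of the intractable marginal likelihood. For symmetric priors this determines the minimax rate design by design, in parametric families, in overfitted scale mixtures and nonparametrically. The parametric estimator is asymptotically normal. When leverages vanish, as is typical for $p\gg n$, we also find the exact constants. The model is then locally asymptotically normal, and both our estimator and the maximum marginal likelihood estimator are efficient, whatever the correlation between the columns. Under correlated Gaussian designs, a cumulant of even order $k\ge4$ can be learned exactly when $n\gg p^{1-1/k}$.

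## 1. Introduction

We work with the linear model

$$y=X\beta+\sigma z,\qquad z\sim N(0,I_n),\qquad \beta_1,\dots,\beta_p\overset{\text{i.i.d.}}{\sim}\mu. \tag{1}$$

The design $X\in\mathbb R^{n\times p}$ is deterministic, $\sigma>0$ is known, and the prior $\mu$ is unknown. In genetic studies $\mu$ is the distribution of effect sizes. There the columns of $X$ are correlated and $p$ usually far exceeds $n$. This paper addresses two questions:

(a) For the design at hand, how accurately can $\mu$ be estimated?

(b) Can this accuracy be reached by a tractable estimator with a known limit law?

Empirical Bayes (EB) starts from the marginal likelihood

$$m_\mu(y)=(2\pi\sigma^2)^{-n/2}\int e^{-\|y-X\beta\|^2/(2\sigma^2)}\prod_{j=1}^p d\mu(\beta_j). \tag{2}$$

For orthogonal columns this integral factorizes and both questions are classical. Otherwise the likelihood is intractable, and so is its Fisher information.

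Lee and Deb [13] answer both questions for parametric priors when $X$ has i.i.d. entries and $p\ll n^{2/3}$. Their variational estimator is efficient in that range, and a debiased version keeps the same normal limit for $p\ll n^{3/4}$. They leave fixed designs with correlated columns open. Fan, Shen, Wang and Wu [7] treat a broad class of correlated designs. They show that $n\ge p^{1-o(1)}$ is the threshold for consistent nonparametric estimation. We determine the optimal rate for each individual design, with no relation imposed between $n$ and $p$.

### 1.1. Organization and summary of main results

Fix a working variance $v>0$ and set

$$R=X^\top(\sigma^2I_n+vXX^\top)^{-1}X,\qquad r_k=\sum_{i,j=1}^pR_{ij}^k,\qquad \lambda=\max_jR_{jj}. \tag{3}$$

We call $\lambda$ the *leverage*. The number $r_k$ acts as the sample size available for the $k$th cumulant $\kappa_k$ of the prior. The following statement combines Theorems 3.3 and 3.4 in the symmetric case.

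**Theorem.** *Let $\{\mu_\theta\}$ be a regular family of symmetric priors, parametrized by cumulants $\theta_a=\kappa_{k_a}$ as in Assumption 3.3. Let $X$ be any design with $\|X\|\le K\sigma$.*

1. *The minimax mean squared error for $\theta_a$ is of order $\min(1,1/r_{k_a})$, with constants free of $X$, $n$ and $p$.*
2. *The estimator $\hat\theta$ in (8) attains this rate. If all $r_{k_a}\to\infty$, it is asymptotically normal, and the maximum marginal likelihood (MML) estimator has the same rates.*
3. *Suppose also that $\lambda\to0$ and that $v$ tends to the prior variance. Then the model is locally asymptotically normal and both estimators are efficient. Their coordinates are asymptotically independent, with variances $k_a!/r_{k_a}$.*

Section 2 defines the estimator. Section 3 gives the upper bound, the bound on the Fisher information, and the parametric results, which also cover asymmetric priors. Section 4 treats correlated Gaussian designs, overfitted mixtures and nonparametric priors. When $\lambda$ does not vanish we obtain the rate but not the sharp constant; Section 5 discusses this gap.

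### 1.2. Related works

#### 1.2.1. Likelihood-based EB

Variational methods for (2) were proposed in [3, 11] and analyzed in [13, 14]. Langevin methods are studied in [5, 6]. Han and Zhang [9] obtain near-parametric Hellinger rates by composite likelihood when $X$ has full column rank. To our knowledge, no earlier work proves efficiency for non-Gaussian priors under general correlated designs, or when $p\gg n$.

#### 1.2.2. Moment methods

The closest work is [7]. It estimates moments recursively from Hermite polynomials of $X^\top y$, and $\sum_{i,j}(X^\top X)_{ij}^k$ appears there as a normalizing constant. Our recursion follows that idea, with two changes. We whiten the data, and we center by the Appell polynomials of the full law of each projection, not only of its noise. The new points are the matching lower bound for each design, the limit theory, and efficiency. Quadratic estimators of the variance go back to Rao [17], and fourth-moment statistics are used in genetics [16].

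#### 1.2.3. Tools

We use the diagram formula for Appell polynomials [1, 8], and a normality argument in the style of [4, 15]. The analysis of the MML estimator follows the scheme of [10]. The passage from moments to distributions relies on [2, 12, 19].

### 1.3. Notation

We write $\|\cdot\|$ for the operator norm of a matrix and the Euclidean norm of a vector or tensor. Tensors are set in sans-serif type. The $L^q$ norm is $\|\cdot\|_q$, the entrywise product is $\circ$, and $[t^k]f$ is the coefficient of $t^k$ in $f$. The moment generating function of $\mu$ is $M$, and $d_W$ is the Wasserstein-1 distance.

Constants $C,c$ may depend on fixed orders, on the constants in the assumptions, and on a compact subinterval of $(0,\infty)$ containing $v$. They never depend on $X$, $\sigma$, $n$ or $p$. Limits are taken along arbitrary sequences of designs. For bounded matrices $\Sigma_p$, "asymptotically $N(0,\Sigma_p)$" means convergence in law along every subsequence on which $\Sigma_p$ converges.

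## 2. Cumulant empirical Bayes

**Definition 2.1 (Whitened variables).** Let $W=(I_n+v\sigma^{-2}XX^\top)^{-1}$. Set $\tilde y=\sigma^{-1}W^{1/2}y$ and $\tilde X=\sigma^{-1}W^{1/2}X$, with columns $x_1,\dots,x_p$. Define $\mathsf X_k=\sum_jx_j^{\otimes k}$.

With this notation,

$$\tilde y=\tilde X\beta+W^{1/2}z,\qquad W+v\tilde X\tilde X^\top=I_n,\qquad R=\tilde X^\top\tilde X,\qquad r_k=\|\mathsf X_k\|^2. \tag{4}$$

The $k$th cumulant tensor of $\tilde y$ is $\kappa_k\mathsf X_k$, plus $W$ when $k=2$. Thus $r_k$ measures how strongly $\kappa_k$ is expressed in the data. Since $|R_{ij}|\le\lambda\le\|R\|\le1/v$,

$$0\le r_k\le\sum_{i,j}|R_{ij}|^k\le\lambda^{k-e}r_e\qquad\text{for even }e\le k. \tag{5}$$

Entrywise powers preserve the order between positive semidefinite matrices, by the Schur product theorem. Hence a change of $v$ changes $r_k$ by a bounded factor.

**Definition 2.2 (Estimating functions).** Let $U_j=x_j^\top\tilde y$. If the prior has cumulants $c=(c_1,c_2,\dots)$, the cumulant series of $U_j$ is

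$$\psi_j(t;c)=\frac{t^2}{2}x_j^\top Wx_j+\sum_{l\ge1}c_l\frac{t^l}{l!}\sum_iR_{ij}^l.$$

Define

$$Q_k(c)=k!\,[t^k]\sum_{j=1}^p\exp\{tU_j-\psi_j(t;c)\}. \tag{6}$$

At the true cumulants, $Q_k:=Q_k(\kappa)$ has mean zero. The function $Q_k(c)$ depends only on $c_1,\dots,c_k$, and it is affine in $c_k$ with slope $-r_k$. So the equations $Q_k(\hat\kappa)=0$ are solved recursively by

$$\hat\kappa_k=r_k^{-1}Q_k(\hat\kappa_1,\dots,\hat\kappa_{k-1},0), \tag{7}$$

with $\hat\kappa_k=0$ if $r_k=0$. For example, if $\hat\kappa_1=\hat\kappa_3=0$ and $\hat\kappa_2=v$, then

$$\hat\kappa_4=r_4^{-1}\sum_j\big(U_j^4-6R_{jj}U_j^2+3R_{jj}^2\big).$$

Once $R$ and $U$ are formed, any fixed number of cumulants costs $O(p^2)$ operations.

For a parametric family and a cutoff $L$, our estimator solves the fixed-dimensional problem

$$\boxed{\ \hat\theta=\arg\max_{\theta\in\Theta}\Lambda(\theta),\qquad \Lambda(\theta)=-\sum_{k=1}^L\frac{r_k}{2\,k!}\big(\hat\kappa_k-\kappa_k(\theta)\big)^2.\ } \tag{8}$$

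## 3. Prior recovery and Fisher optimality

**Assumption 3.1 (Sub-Gaussian prior).** For a fixed $\tau$, all priors satisfy $\int e^{b^2/\tau^2}d\mu(b)\le2$.

**Assumption 3.2 (Bounded signal-to-noise ratio).** For a fixed $K$, $\|X\|\le K\sigma$.

Assumption 3.1 is in force throughout. Assumption 3.2 is the scaling of [13], and it is the only restriction on the design for symmetric priors.

### 3.1. Upper bound

Let $Z_k=Q_k/\sqrt{r_k}$, with $Z_k=0$ if $r_k=0$, and let $\Omega_{kl}=\operatorname{Cov}(Z_k,Z_l)$.

**Theorem 3.1.** *Let $X$ and $\sigma$ be arbitrary.*

*(a) For all $k\ge1$ and $q\ge2$,*

$$r_k(\hat\kappa_k-\kappa_k)=Q_k+E_k,\qquad \|Q_k\|_q\le C\sqrt{r_k},\qquad \|E_k\|_q\le C\min(1,\sqrt{r_k}).$$

*In particular, $\mathbb E(\hat\kappa_k-\kappa_k)^2\le C/r_k$.*

*(b) Take finitely many orders $k$ with $r_k\to\infty$. If $k=1$ is among them, assume $\|R\mathbf 1\|_\infty^2=o(r_1)$. Then the vectors $(Z_k)$ and $(\sqrt{r_k}(\hat\kappa_k-\kappa_k))$ are asymptotically $N(0,\Omega)$.*

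### 3.2. Lower bound

Let $s\in L^2(\mu)$ have mean zero. We regard it as the score of a one-parameter family through $\mu$. The derivatives $\dot\kappa_k$ of the cumulants along this family are given by

$$\frac{\dot M(u)}{M(u)}=\sum_{k\ge1}\dot\kappa_k\frac{u^k}{k!},\qquad \dot M(u)=\int s(b)e^{ub}d\mu(b).$$

The score of $y$ is $S=\mathbb E[\sum_js(\beta_j)\mid y]$, and the Fisher information is $\mathcal I=\mathbb ES^2$. For an even $L$, put

$$\mathcal J=\sum_{k=1}^L\frac{r_k\dot\kappa_k^2}{k!},\qquad \epsilon=\sqrt\lambda+|v-\kappa_2|.$$

**Theorem 3.2.** *Under Assumption 3.2, the following hold for every design.*

*(a) $c\,\mathcal J\le\mathcal I\le C(\mathcal J+r_L\|s\|_2^2)$. More generally, $\|S\|_q^2\le C(\mathcal J+r_L\|s\|_q^2)$ for $q\ge2$.*

*(b) For $k,l\le L$ we have $|\operatorname{Cov}(Q_k,Q_l)-k!\,r_k1_{k=l}|\le C\epsilon\sqrt{r_kr_l}$, and*

$$\Big\|S-\sum_{k=1}^L\frac{\dot\kappa_k}{k!}Q_k\Big\|_2^2\le C\epsilon^2\big(\mathcal J+r_L\|s\|_2^2\big).$$

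*Consequently $|\mathcal I-\mathcal J|\le C\epsilon(\mathcal J+r_L\|s\|_2^2)$.*

The proof never expands the posterior, so it needs no high-temperature or mean-field condition. Changing $\beta_j$ has the same effect on $y$ as shifting the noise along the $j$th column. This lets us write $S$ as the conditional expectation of a Gaussian chaos in $z$, whose norm can be computed. The resulting bound loses a constant, because it treats only $z$ as noise. To recover the constant, we show that tilting the law of $\tilde y$ and translating it agree up to $O(\epsilon)$, in any dimension.

### 3.3. Parametric families

**Assumption 3.3 (Parametric family).**

- **R1.** $\Theta\subset\mathbb R^d$ is a compact box with nonempty interior. Each $\mu_\theta$ has a positive density $e^{\ell(\theta;b)}$ with respect to a common measure. The function $\ell$ is $C^1$ in $\theta$, with $\|\nabla\ell(\theta;b)\|\le C(1+|b|)^C$.
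- **R2.** There are orders $k_1<\dots<k_d$ such that $\theta_a=\kappa_{k_a}(\theta)$, and $\kappa_k(\theta)$ does not depend on $\theta_a$ when $k<k_a$.
- **R3.** $r_{k_a+1}\le Cr_{k_a}$ for every odd $k_a$.

We take $L$ to be the smallest even integer with $L\ge k_d$.

Condition R2 is a choice of coordinates. Suppose finitely many cumulants form an immersion of a smooth family. By the constant rank theorem, such coordinates then exist near every point of an open dense set. The orders are $(1)$ for Bernoulli priors and $(2,4)$ for spike-and-slab priors.

Condition R3 is void for symmetric priors. Some condition on odd orders is needed: for $X=(I,-I)$, the data carry no information on the odd cumulants.

Fix an interior point $\theta_0$, and write $m_\theta$ for $m_{\mu_\theta}$. Define

$$D=\operatorname{diag}(\sqrt{r_{k_a}})_{a\le d},\quad G_{ka}=\sqrt{r_k/r_{k_a}}\;\partial_a\kappa_k(\theta_0),\quad H=\operatorname{diag}(1/k!)_{k\le L},\quad J=G^\top HG.$$

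By (5) and R3,

$$r_k\le Cr_{k_a}\qquad\text{for }k_a\le k\le L. \tag{9}$$

So $G$ is bounded. Its rows $k_1,\dots,k_d$ form the identity, which gives $J\succeq I_d/L!$. Let $\zeta=G^\top HZ$, and let $\hat\theta^{\rm ML}$ maximize $m_\theta(y)$ over $\Theta$.

**Theorem 3.3 (Every design).** *Suppose Assumptions 3.1–3.3 hold.*

*(a) For each $a$,*

$$\inf_{\check\theta}\sup_{\theta\in\Theta}\mathbb E_\theta(\check\theta_a-\theta_a)^2\asymp\min(1,1/r_{k_a}),$$

*and $\hat\theta$ attains this order.*

*(b) Suppose all $r_{k_a}\to\infty$. If $k_1=1$, assume $\|R\mathbf 1\|_\infty^2=o(r_1)$. Then $D(\hat\theta-\theta_0)=J^{-1}\zeta+o_P(1)$. This is asymptotically $N(0,J^{-1}G^\top H\Omega HGJ^{-1})$, and the eigenvalues of the covariance stay in a compact subset of $(0,\infty)$.*

*(c) If all $r_{k_a}\to\infty$, then $D(\hat\theta^{\rm ML}-\theta_0)=O_P(1)$.*

By the diagram formula (B.1), $\Omega$ is a polynomial in $\kappa_2,\dots,\kappa_{2L}$ with bounded coefficients. Plugging in $\hat\theta$ therefore gives valid confidence regions in part (b).

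**Theorem 3.4 (Efficiency).** *Suppose Assumptions 3.1–3.3 hold, all $r_{k_a}\to\infty$, $\lambda\to0$ and $v\to\kappa_2(\theta_0)$.*

*(a) The Fisher information matrix of $y$ satisfies $D^{-1}\mathcal I(\theta_0)D^{-1}=J+o(1)$. The vector $\zeta$ is asymptotically $N(0,J)$, and for each $h\in\mathbb R^d$,*

$$\log\frac{m_{\theta_0+D^{-1}h}(y)}{m_{\theta_0}(y)}=h^\top\zeta-\tfrac12h^\top Jh+o_P(1).$$

*(b) Both $D(\hat\theta-\theta_0)$ and $D(\hat\theta^{\rm ML}-\theta_0)$ equal $J^{-1}\zeta+o_P(1)$. If all $k_a$ are even, then $J^{-1}\to\operatorname{diag}(k_a!)$.*

Hence both estimators are regular and attain the Hájek–Le Cam bound [18, Chapter 8].

**Remark 3.1 (Choosing $v$).** Compute (8) with $v=1$, and take the variance of the fitted prior. Round it up to a multiple of $\max_ar_{k_a}^{-1/2}$, and use the result as $v$. With probability arbitrarily close to one, this $v$ equals one of boundedly many deterministic values, all tending to $\kappa_2(\theta_0)$. For each of them, $D(\hat\theta-\hat\theta^{\rm ML})=o_P(1)$. So the data-driven estimator is efficient.

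**Remark 3.2 (No assumption on the design).** Suppose $\mu_\theta=\mu^0_\theta*N(0,v_0)$ for a fixed $v_0\in(0,v)$ and a regular family $\mu_\theta^0$. This holds for mixtures of nondegenerate Gaussians. Absorb the Gaussian part into the noise and standardize. This gives model (1) with prior $\mu_\theta^0$, unit noise, and a design of norm at most $v_0^{-1/2}$. With working variance $v-v_0$, the quantities $R$ and $U$ are unchanged. For such priors, Assumption 3.2 can therefore be dropped.

## 4. Consequences for random designs and for larger classes of priors

### 4.1. Correlated Gaussian designs

Under Assumption 3.2, any design with $\|X\|_F^2\ge c\sigma^2p$ has $r_k\asymp p$ for every even $k$. For symmetric families, Theorem 3.3 then gives $\sqrt p$-asymptotic normality, whatever the correlation between the columns. When $p\gg n$, the rates of different cumulants separate.

**Proposition 4.1.** *Let the rows of $X$ be i.i.d. $N(0,\Gamma/p)$, where $\Gamma$ is a correlation matrix with $\|\Gamma\|\le C$. Let $\sigma$ be fixed.*

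*(a) Suppose $\log p\le n\le p$. With probability tending to one, $\|X\|\le C$ and $\lambda\le Cn/p$, and for all even $k$,*

$$p(cn/p)^k\le r_k\le Cn(Cn/p)^{k-2}.$$

*(b) Suppose $\sqrt p\ll n\ll p$. For each fixed even $k\ge4$,*

$$r_2=\frac{(1+o_P(1))\,n}{(\sigma^2+v)^2},\qquad r_k=(1+o_P(1))\Big(\frac{n}{p(\sigma^2+v)}\Big)^k\sum_{i,j}\Gamma_{ij}^k.$$

Here $\sum_{i,j}\Gamma_{ij}^k\asymp p$. So a parameter of even order $k\ge4$ can be estimated consistently if and only if $n\gg p^{1-1/k}$.

**Example 4.1 (Spike and slab).** Let $\mu=(1-\pi)\delta_0+\pi N(0,\varsigma^2)$, so that $1/\pi=1+\kappa_4/(3\kappa_2^2)$. Let $h^2=\kappa_2/(\kappa_2+\sigma^2)$ be the heritability. The proportion $\pi$ can be learned if and only if $n\gg p^{3/4}$. For $p^{3/4}\ll n\ll p$, Theorem 3.4 and the delta method give its efficient variance:

$$\frac{8\pi^4}{3\sum_{i,j}\Gamma_{ij}^4}\Big(\frac{p}{h^2n}\Big)^4.$$

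### 4.2. Overfitted mixtures

Singular priors are another open direction in [13]. Consider the scale mixtures $\mu=\int N(0,u)\,d\gamma(u)$, where $\gamma$ has at most $g$ atoms in $[0,1]$. We assume no separation between the atoms and no lower bound on the weights.

**Corollary 4.2.** *Under Assumption 3.2, for every design,*

$$\inf_{\hat\gamma}\sup_\gamma\mathbb E\,d_W(\hat\gamma,\gamma)\asymp\min\big(1,r_{4g-2}^{-1/(4g-2)}\big).$$

### 4.3. Nonparametric priors

Take $v=1$. Let $k_*$ be the largest even $k\ge2$ with $r_k\ge k^k$, or $0$ if there is none.

**Corollary 4.3.** *Under Assumption 3.2, for every design, the minimax risk over symmetric priors on $[-1,1]$ satisfies*

$$\inf_{\hat\mu}\sup_\mu\mathbb E\,d_W(\hat\mu,\mu)\asymp\frac1{1+k_*}.$$

For the designs of Proposition 4.1(a), this rate is $\{\log(p/n)+\log\log p\}/\log p$. It vanishes exactly when $n=p^{1-o(1)}$, in agreement with [7].

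## 5. Discussion

(a) *Non-vanishing leverage.* We do not find the sharp constant when $\lambda$ stays bounded below, for instance for correlated designs with $n\asymp p$. Theorem 3.2(b) only bounds the relative loss of efficiency by $O(\epsilon)$. Local asymptotic normality cannot hold for every design. Take Bernoulli$(\theta)$ coefficients and the single observation $y=\beta_1+p^{-1/2}\sum_{j\ge2}\beta_j+z$. The local experiments converge to a location family whose error is a Bernoulli variable plus a Gaussian one.

(b) *High signal-to-noise ratio.* For discrete priors the lower bounds need some form of Assumption 3.2. A single nearly noiseless observation of $\sum_j2^j\beta_j$ reveals all Bernoulli coefficients, although every $r_k$ is bounded. The intermediate range remains open, as do exact constants for priors that become sparse as $p$ grows.

(c) *Other extensions.* We have assumed that $\sigma$ is known, and we have not studied posterior inference on $\beta$ under the estimated prior.

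## Appendix A. Proof of main theorems

Each lemma is stated where it is first needed and proved in Appendix B.

Assumption 3.1 gives $|M(u)|\le Ce^{C|u|^2}$ on $\mathbb C$, and $|M(u)-1|\le1/2$ on a fixed disc around zero. Cauchy's estimates then give $|\kappa_l|\le(Cl)^l$ and $|\dot\kappa_k|\le C\|s\|_2$.

### A.1. Proof of Theorem 3.1

Let $Y_a$ be the matrix with columns $x_j^{\otimes a}$, so that $Y_a^\top Y_a=R^{\circ a}$. Schur's inequality $\|P\circ P'\|\le\|P\|\max_jP'_{jj}$, for positive semidefinite $P$ and $P'$, gives

$$\|Y_a\|^2\le\lambda^{a-1}/v. \tag{A.1}$$

For $0<a<k$, the *flattening* of $\mathsf X_k$ into $a$ and $k-a$ indices is the matrix $Y_aY_{k-a}^\top$. Its operator norm is therefore at most $v^{-k/2}$.

Define the Appell polynomials of $\tilde y$ by

$$\mathcal A(\xi^{\otimes k})=k!\,[t^k]\,\frac{e^{t\xi^\top\tilde y}}{\mathbb Ee^{t\xi^\top\tilde y}}.$$

Extend $\mathcal A$ linearly to symmetric tensors, and to all tensors by symmetrization. Then $Q_k=\mathcal A(\mathsf X_k)$.

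**Lemma A.1.** *(a) For a tensor $\mathsf T$ of order $k\ge1$ and even $q$, $\|\mathcal A(\mathsf T)\|_q\le(Ckq)^{2k}\|\mathsf T\|$, with $C$ free of $k$ and $q$.*

*(b) Under the conditions of Theorem 3.1(b), all joint cumulants of order at least three of the $Z_k$ tend to zero.*

*Proof of Theorem 3.1.* Let $\Delta=c-\kappa$. We have

$$\psi_j(t;c)-\psi_j(t;\kappa)=\sum_l\Delta_l\langle x_j^{\otimes l},\mathsf X_l\rangle\frac{t^l}{l!}.$$

Expanding (6) gives, for every $c$,

$$Q_k(c)=\sum_{\nu\ge0}\frac{(-1)^\nu}{\nu!}\sum_{l_0+\dots+l_\nu=k}\binom{k}{l_0,\dots,l_\nu}\Delta_{l_1}\cdots\Delta_{l_\nu}\,\mathcal A(\mathsf X_{k;l_1,\dots,l_\nu}). \tag{A.2}$$

Here $l_0\ge0$ and $l_1,\dots,l_\nu\ge1$, and $\mathsf X_{k;l_1,\dots,l_\nu}$ is the contraction of $\mathsf X_k$ with $\mathsf X_{l_1}\otimes\dots\otimes\mathsf X_{l_\nu}$.

Take $c=\hat\kappa$, so that the left side vanishes. The term $\nu=0$ is $Q_k$, and the term $\nu=1$, $l_1=k$ is $-r_k\Delta_k$. Let $E_k$ be the sum of the other terms. In each of them all $l_i<k$ for $i\ge1$. Contract first with $\mathsf X_{l_1}$, using either the flattening bound or Cauchy–Schwarz. This gives

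$$\|\mathsf X_{k;l_1,\dots,l_\nu}\|\le\min(v^{-k/2},\sqrt{r_k})\prod_{i=1}^\nu\sqrt{r_{l_i}}. \tag{A.3}$$

Put $e_l=\sqrt{r_l}|\Delta_l|$, and suppose that $e_1,\dots,e_{k-1}$ have bounded moments of all orders. Lemma A.1(a), (A.3) and Hölder's inequality give the stated bounds on $Q_k$ and $E_k$. These bound all moments of $e_k$, so (a) follows by induction. Part (b) follows from (a), Lemma A.1(b) and the method of moments. ∎

### A.2. Proof of Theorem 3.2

Define the Hermite polynomials of the noise by

$$\mathcal H(\xi^{\otimes k})=k!\,[t^k]\exp\big(t\xi^\top W^{-1/2}z-\tfrac12t^2\xi^\top W^{-1}\xi\big),$$

extended in the same way as $\mathcal A$. For a square-integrable function $F$ of $(\beta,z)$, define its *symbol*

$$\mathfrak s[F](\eta)=\frac{\mathbb E[Fe^{\eta^\top\tilde y}]}{\mathbb Ee^{\eta^\top\tilde y}},\qquad\eta\in\mathbb R^n.$$

The symbol is continuous in $F\in L^2$. Write $u_j=x_j^\top\eta$. Let $\mathbb E_u$ denote expectation under the tilted law $e^{ub}d\mu(b)/M(u)$, and $\mathbb E_\eta$ expectation under the product of these laws at $u_1,\dots,u_p$.

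**Lemma A.2.** *(a) Two variables with the same symbol have the same conditional expectation given $y$.*

*(b) For a bounded tensor $\mathsf T(\beta)$ of order $k$, the symbol of $\mathcal H(\mathsf T(\beta))$ is $\langle\mathbb E_\eta\mathsf T(\beta),\eta^{\otimes k}\rangle$.*

*(c) $\|\mathcal H(\mathsf T(\beta))\|_q\le C^k\sqrt{k!}\,\sup_\beta\|\mathsf T(\beta)\|$, with $C$ free of $k$.*

**Lemma A.3.** *Let $N$ be entire and real on $\mathbb R$, with $|N(u)|\le Ae^{C|u|^2}$ and a zero of order at least $b_0\ge1$ at the origin. Then there are functions $c_b$ such that, for real $u$,*

$$\frac{N(u)}{M(u)}=\sum_{b\ge b_0}u^b\,\mathbb E_u[c_b],\qquad\sup|c_b|\le\frac{AC^b}{\sqrt{b!}},$$

*with $C$ free of $b$.*

**Lemma A.4.** *For each $k$ there is $\lambda_0>0$ such that, if $\lambda\le\lambda_0$, every symmetric tensor $\mathsf T$ of order $k$ satisfies*

$$\big\|\mathbb E[\mathcal H(\mathsf T)\mid y]-\mathcal A(\mathsf T)\big\|_2\le C\epsilon\|\mathsf T\|.$$

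*Proof of Theorem 3.2.* (a) The symbol of $s(\beta_j)$ is $(\dot M/M)(u_j)$. Comparing Taylor coefficients gives $\mathbb E[S\mathcal A(\mathsf T)]=\dot\kappa_k\langle\mathsf X_k,\mathsf T\rangle$ for $\mathsf T$ of order $k$. With $\mathsf T=\mathsf X_k$, Cauchy–Schwarz and Lemma A.1(a) give $r_k\dot\kappa_k^2\le C\mathcal I$. Summing over $k\le L$ proves the lower bound.

For the upper bound, let

$$N(u)=\dot M(u)-M(u)\sum_{k\le L}\dot\kappa_k\frac{u^k}{k!}.$$

This function vanishes to order $L+1$, and $|N(u)|\le C\|s\|_2e^{C|u|^2}$. Let $c_b$, $b>L$, be the functions given by Lemma A.3. Fix a small constant $\lambda_0$, let $\mathcal S=\{j:R_{jj}>\lambda_0\}$, and set

$$F=\sum_{j\in\mathcal S}s(\beta_j)+\sum_{k\le L}\frac{\dot\kappa_k}{k!}\mathcal H\Big(\sum_{j\notin\mathcal S}x_j^{\otimes k}\Big)+\sum_{b>L}\mathcal H\Big(\sum_{j\notin\mathcal S}c_b(\beta_j)x_j^{\otimes b}\Big). \tag{A.4}$$

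We bound the three terms in $L^q$, starting with the last. With $\lambda'=\min(\lambda,\lambda_0)$,

$$\Big\|\sum_{j\notin\mathcal S}c_b(\beta_j)x_j^{\otimes b}\Big\|^2\le\sup|c_b|^2\sum_{i,j\notin\mathcal S}|R_{ij}|^b\le\sup|c_b|^2\,\lambda'^{\,b-L}r_L.$$

The factorials in Lemmas A.2(c) and A.3 cancel. For small $\lambda_0$, the last series in (A.4) therefore converges in $L^q$, with norm at most

$$C\|s\|_2\sqrt{r_L}\sum_{b>L}C^b\lambda'^{(b-L)/2}\le C\|s\|_2\sqrt{\lambda'r_L}. \tag{A.5}$$

Since $L$ is even, $|\mathcal S|\le\lambda_0^{-L}r_L$. By the Marcinkiewicz–Zygmund inequality, the first term is at most $C\|s\|_q\sqrt{r_L}$.

By (A.1), $\|\sum_{j\in\mathcal S}x_j^{\otimes k}\|\le C\sqrt{|\mathcal S|}$. So the second term is at most $C(\sqrt{\mathcal J}+\|s\|_2\sqrt{r_L})$.

By Lemmas A.2(b) and A.3, the symbol of $F$ is $\sum_j(\dot M/M)(u_j)$. This is also the symbol of $\sum_js(\beta_j)$. Hence $S=\mathbb E[F\mid y]$, and Jensen's inequality gives $\|S\|_q\le\|F\|_q$.

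(b) If $\lambda>\lambda_0$, then $\epsilon\ge\sqrt{\lambda_0}$, and the claims follow from part (a) and Theorem 3.1(a). Otherwise $\mathcal S$ is empty. The expansion of $S$ then follows from (A.4), (A.5) and Lemma A.4.

For the covariances, Gaussian integration by parts gives

$$\mathbb E[\mathcal H(\mathsf X_k)Q_l]=\mathbb E\langle\mathsf X_k,\nabla_{\tilde y}^k\mathcal A(\mathsf X_l)\rangle=k!\,r_k1_{k=l}.$$

The last step holds because differentiation lowers the order of an Appell polynomial, and those of positive order are centered. By Lemma A.4, replacing $\mathcal H(\mathsf X_k)$ with $Q_k$ costs at most $C\epsilon\sqrt{r_kr_l}$. The bound on $|\mathcal I-\mathcal J|$ follows from the two estimates. ∎

### A.3. Proof of Theorems 3.3 and 3.4

By R1 and Assumption 3.1, the maps $\theta\mapsto m_\theta(y)$ and $\theta\mapsto\kappa_k(\theta)$ are $C^1$, and the prior scores have bounded moments. Theorem 3.2(a), R2 and (9) give

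$$\sup_{\theta\in\Theta}\|\partial_a\log m_\theta\|_{L^q(\mathbb P_\theta)}\le C\sqrt{r_{k_a}}. \tag{A.6}$$

Also, along any path of priors with data scores $S_t$,

$$d_{\rm TV}(\mathbb P_0,\mathbb P_1)\le\tfrac12\int_0^1\|S_t\|_2\,dt. \tag{A.7}$$

*Proof of Theorem 3.3.* (a) Let $\theta$ be the true value. Since $|\Lambda(\hat\theta)|\le|\Lambda(\theta)|$, the triangle inequality gives

$$r_{k_a}(\hat\theta_a-\theta_a)^2\le C|\Lambda(\theta)|.$$

The right side has bounded mean by Theorem 3.1(a). As $\Theta$ is bounded, this proves the upper bound.

For the lower bound, take two parameters that differ only in coordinate $a$, by $c\min(1,r_{k_a}^{-1/2})$. By (A.6) and (A.7), their laws are within total variation $1/2$. Le Cam's two-point method concludes.

(b) By R2, (9) and the continuity of $\nabla\kappa_k$, uniformly for bounded $h$,

$$\sqrt{r_k}\{\kappa_k(\theta_0+D^{-1}h)-\kappa_k(\theta_0)\}=(Gh)_k+o(1).$$

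For $r_k>0$ we also have $|G_{ka}|\,\|E_k\|_2/\sqrt{r_k}\le Cr_{k_a}^{-1/2}\to0$. Hence, uniformly for bounded $h$,

$$\Lambda(\theta_0+D^{-1}h)-\Lambda(\theta_0)=h^\top\zeta-\tfrac12h^\top Jh+o_P(1). \tag{A.8}$$

By (a), $D(\hat\theta-\theta_0)=O_P(1)$. Since $J\succeq I_d/L!$, it follows that $D(\hat\theta-\theta_0)=J^{-1}\zeta+o_P(1)$.

Pass to a subsequence along which each $r_k$ is bounded or diverges. Rows of $G$ with bounded $r_k$ tend to zero, and the first row is zero if $k_1>1$. Theorem 3.1(b) applies to the remaining orders and gives the normal limit.

Finally, $\mathbb E[Q_k\mid z]$ is the $k$th Hermite polynomial of $z$ with coefficient tensor $(W^{1/2})^{\otimes k}\mathsf X_k$. These variables are orthogonal, and their variances are at least $(1+vK^2)^{-k}r_k$. Thus $\Omega\succeq cI$ on the orders with $r_k>0$, and the limiting covariance is nondegenerate.

(c) Let $\mathcal L(h)=m_{\theta_0+D^{-1}h}/m_{\theta_0}$, and write $\mathbb P_h$ for the law under $\theta_0+D^{-1}h$. Cover the box $D(\Theta-\theta_0)$ by unit cubes inside it, with bounded overlap. Fix $q>d$. On each cube $\mathcal C$, the Sobolev inequality for $\mathcal L^{1/q}$ gives

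$$\sup_{\mathcal C}\mathcal L\le C\int_{\mathcal C}\mathcal L(h)\big(1+\|\nabla\log\mathcal L(h)\|^q\big)\,dh. \tag{A.9}$$

Suppose $\mathcal C$ is at distance $\rho\ge1$ from the origin. Let $\bar\theta=(\hat\kappa_{k_a})_a$ and $\mathcal E=\{\|D(\bar\theta-\theta_0)\|\le\rho/2\}$. By Theorem 3.1(a), both $\mathbb P_0(\mathcal E^c)$ and $\sup_{h\in\mathcal C}\mathbb P_h(\mathcal E)$ are $O(\rho^{-4d})$.

Apply Markov's inequality to (A.9) on $\mathcal E$, change measure, and use Cauchy–Schwarz with (A.6). This yields

$$\mathbb P_0\Big(\sup_{\mathcal C}\mathcal L\ge1\Big)\le C\rho^{-2d}.$$

The bound is summable over the cubes, and $\mathcal L(0)=1$. So the maximizer is tight. ∎

*Proof of Theorem 3.4.* (a) Since $(R\mathbf 1)_j^2\le R_{jj}r_1$, the condition on $R\mathbf 1$ in Theorem 3.3(b) holds when $k_1=1$. Theorem 3.2(b) gives the limit of the information matrix, and also $G^\top H\Omega HG=J+o(1)$. Hence $\zeta$ is asymptotically $N(0,J)$.

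Fix $h$, and let $\theta_t=\theta_0+tD^{-1}h$ for $0\le t\le1$. Write $m_t=m_{\theta_t}$, $S_t=\partial_t\log m_t$ and $\Lambda_t=\Lambda(\theta_t)-\Lambda(\theta_0)$. Along this path, $\mathcal J$ and $r_L\|s\|_2^2$ are bounded by (9). Moreover $\epsilon\to0$ and $\dot\kappa_k\to0$, uniformly in $t$.

By Theorem 3.1(a) under $\theta_t$,

$$\partial_t\Lambda_t=\sum_{k\le L}\frac{\dot\kappa_k}{k!}(Q_k+E_k).$$

Theorem 3.2(b) therefore gives $\sup_t\mathbb E_{\theta_t}|S_t-\partial_t\Lambda_t|\to0$.

Fix $A>0$ and let $\mathcal E=\{|\Lambda(\theta_0)|\le A\}$. On $\mathcal E$, $|\Lambda_t|$ is bounded by a constant $C_A$. Since $\partial_t(m_te^{-\Lambda_t})=(S_t-\partial_t\Lambda_t)m_te^{-\Lambda_t}$,

$$\int_{\mathcal E}|m_1e^{-\Lambda_1}-m_0|\,dy\le e^{C_A}\sup_t\mathbb E_{\theta_t}|S_t-\partial_t\Lambda_t|\to0.$$

Also $\mathbb P_{\theta_0}(\mathcal E^c)\le C/A$. Hence $\log(m_1/m_0)=\Lambda_1+o_P(1)$, and (A.8) gives the expansion.

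(b) The claim for $\hat\theta$ is Theorem 3.3(b). By (A.6), $\mathcal L^{1/q}$ is bounded in probability in the Sobolev space $W^{1,q}$ of each fixed ball. For $q>d$, it is therefore tight in the uniform norm on that ball. So the expansion in (a) holds uniformly on compact sets. With Theorem 3.3(c), this gives the claim for $\hat\theta^{\rm ML}$.

If $k_a$ is even, (5) gives $G_{ka}\to0$ for $k>k_a$. This identifies the limit of $J$. ∎

### A.4. Proofs from Section 4

*Proof of Proposition 4.1.* (a) Standard Gaussian bounds show that, with probability tending to one, $\|X\|\le C$, $\|X\|_F^2\ge n/2$, and every column has squared norm at most $Cn/p$. Hence $\lambda\le Cn/p$ and $\operatorname{tr}R\ge cn$. For even $k$,

$$p(\operatorname{tr}R/p)^k\le r_k\le\lambda^{k-2}r_2\le\lambda^{k-2}n/v^2.$$

(b) Since $n\ll p$, we have $\|XX^\top-I_n\|=o_P(1)$. So $(\sigma^2+v)R$ lies between $(1\pm o_P(1))X^\top X$. This gives the formula for $r_2$. By the Schur product theorem, it also gives

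$$r_k=(1+o_P(1))(\sigma^2+v)^{-k}\sum_{i,j}(X^\top X)_{ij}^k.$$

Each entry of $X^\top X-(n/p)\Gamma$ has $L^k$ norm $O(\sqrt n/p)$. So the entrywise $\ell_k$ norm of this matrix is $O_P(p^{2/k}\sqrt n/p)$. That of $(n/p)\Gamma$ is at least $p^{1/k}n/p$. The ratio vanishes because $n\gg\sqrt p$ and $k\ge4$. ∎

*Proof of Corollary 4.2.* Let $L=4g-2$. The cumulant $\kappa_{2l}(\mu)$ is a fixed multiple of $\kappa_l(\gamma)$. Choose $\hat\gamma$ in the class to minimize the largest discrepancy with $\hat\kappa_2,\hat\kappa_4,\dots,\hat\kappa_L$. By Theorem 3.1(a) and (5), the first $2g-1$ moments of $\hat\gamma$ and $\gamma$ differ by at most some $\delta$ with $\mathbb E\delta\le Cr_L^{-1/2}$. Two such $g$-atomic laws satisfy $d_W\le C\delta^{1/(2g-1)}$ [19, Proposition 1]. Jensen's inequality gives the upper bound.

For the lower bound, take $2g$ points in $[-1,1]$ and a nonzero signed measure on them that annihilates all polynomials of degree at most $2g-2$. Its signs alternate. Its positive and negative parts, normalized, are distinct $g$-atomic laws with the same first $2g-2$ moments.

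Map these laws by $u\mapsto1/2+\delta u$, for small $\delta$, and interpolate linearly between the two resulting priors. Along the path, $\dot\kappa_k=0$ for $k<L$. Taylor expansion of the normal density in its variance gives

$$|s(b)|\le C\delta^{2g-1}(1+|b|)^{4g}e^{C\delta b^2},$$

so $\|s\|_2\le C\delta^{2g-1}$. Theorem 3.2(a) gives $\mathcal I\le Cr_L\delta^L$. Take $\delta=c\min(1,r_L^{-1/L})$, and apply (A.7) and the two-point method. ∎

*Proof of Corollary 4.3.* Here constants do not depend on the order. Since $v=1$, $r_k$ is nonincreasing over even $k$.

*Upper bound.* Let $N=\lfloor k_*/C_1\rfloor$ for a large constant $C_1$. We may assume $N\ge2$. Set the odd $\hat\kappa_k$ to zero, and use (7) for even $k\le N$.

At most $2^{N+1}$ tensors occur in (A.2) for these orders. Apply Lemma A.1(a) with $q=2N$, and Markov's inequality. Outside an event of probability $2^{1-N}$, each of these tensors $\mathsf T$, of order $l_0$, satisfies $|\mathcal A(\mathsf T)|\le B^{l_0}\|\mathsf T\|$ with $B=CN^4$.

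Suppose $e_l\le(2B)^l$ for all $l<k$. Then (A.2) and (A.3) give

$$e_k\le B^k+r_k^{-1/2}\,2^kk!\,(2B)^k\le(2B)^k,$$

because $r_k\ge k_*^{k_*}$. By induction, all cumulant errors up to order $N$ are at most $(2B)^Nk_*^{-k_*/2}$.

Let $\hat\mu$ be a symmetric law on $[-1,1]$ whose first $N$ cumulants are closest to the estimates. By the moment-cumulant formula, its first $N$ moments are within $\delta=N^{CN}k_*^{-k_*/2}$ of those of $\mu$. By [12, Proposition 1],

$$d_W(\hat\mu,\mu)\le C/N+C3^N\sqrt N\,\delta.$$

For large $C_1$, this is $O(1/N)$.

*Lower bound.* Let $N=C_2(k_*+2)$ for a large integer $C_2$. By [2, Lemma 1], there are symmetric laws $\mu_0,\mu_1$ on $[-1,1]$ with the same first $N$ moments and $\int|b|\,d(\mu_1-\mu_0)\ge c/N$. In particular, $d_W(\mu_0,\mu_1)\ge c/N$.

Interpolate linearly between them, and let

$$c_l(x)=\frac1{l!}\int(b-x)^l\,d(\mu_1-\mu_0)(b).$$

Then $c_l=0$ for $l\le N$, and $|c_l|\le2^{l+1}/l!$ on $[-1,1]$. Also $\dot M(u)/M(u)=\sum_lu^l\,\mathbb E_u[c_l]$.

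By Lemma A.2, the score is the conditional expectation of $\sum_{l>N}\mathcal H(\sum_jc_l(\beta_j)x_j^{\otimes l})$. Hence

$$\|S_t\|_2\le\sqrt{r_N}\sum_{l>N}\frac{C^l}{\sqrt{l!}}\le(k_*+2)^{(k_*+2)/2}(C/N)^{N/2}\le1$$

for large $C_2$. Now (A.7) and the two-point method conclude. ∎

## Appendix B. Proof of lemmas

*Proof of Lemma A.1.* Write $\tilde y=\Phi\omega$, with $\omega=(\beta,z)$ and $\Phi=(\tilde X,W^{1/2})$. By (4), $\|\Phi\|\le C$.

Given symmetric tensors $\mathsf T_1,\dots,\mathsf T_q$, let $\mathsf T_u'$ be $\mathsf T_u$ with $\Phi^\top$ applied to each index. Place the index slots of $\mathsf T_u'$ in row $u$. The diagram formula [8] states that

$$\mathbb E\prod_{u=1}^q\mathcal A(\mathsf T_u)=\sum_{\mathcal P}\ \sum_{(i_e)_{e\in\mathcal P}}\ \prod_{e\in\mathcal P}\kappa_{|e|}(\omega_{i_e})\prod_{u=1}^q\mathsf T_u'(i). \tag{B.1}$$

Here $\mathcal P$ ranges over the partitions of the slots in which every block meets at least two rows. Each block $e$ carries one index $i_e$, and $\mathsf T_u'(i)$ is the entry that these indices select. The joint cumulant is the same sum, restricted to partitions that connect all rows.

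If every index occurs in at least two factors, then

$$\sum_i\prod_u|\mathsf T'_u(i)|\le\prod_u\|\mathsf T'_u\|. \tag{B.2}$$

This follows by summing over one index at a time with Cauchy–Schwarz.

(a) There are at most $(kq)^{kq}$ partitions, and each product of cumulants is at most $(Ckq)^{kq}$. Apply (B.2).

(b) Let $q\ge3$, and let each $\mathsf T_u$ be one of the tensors $\mathsf X_k/\sqrt{r_k}$. The $\mathsf T_u'$ have bounded norms, and by (A.1) all their flattenings have operator norm $o(1)$. Fix a connected partition.

Suppose first that some block meets at least three rows. Its cumulant vanishes unless its index $i$ belongs to $\beta$. For such $i$, the slices $\mathsf T_u'(i,\cdot)$ have norm $o(1)$, uniformly in $i$. For $k\ge2$ this follows from the flattening bound, and for $k=1$ from the assumption on $R\mathbf 1$. Fix $i$ and apply (B.2) to the other indices. Then bound one slice by its maximum, and sum two others over $i$ by Cauchy–Schwarz. The term is $o(1)$.

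Otherwise every block meets exactly two rows. By connectedness, some row $u$ is joined to two different rows. Let $u'$ be one of them, and sum over the blocks that join $u$ and $u'$. This applies a submatrix of a flattening of $\mathsf T'_u$, with bounded weights, to a subarray of $\mathsf T'_{u'}$. The resulting tensor has norm $o(1)$. Each remaining index still occurs in two factors, so (B.2) shows that the term is $o(1)$. ∎

*Proof of Lemma A.2.* Part (a) is the uniqueness of Laplace transforms of finite signed measures.

The exponential that generates $\mathcal H$ shifts $z$ by $tW^{-1/2}\xi$, and hence shifts $\tilde y$ by $t\xi$. Therefore

$$\mathbb E[\mathcal H(\mathsf T)e^{\eta^\top\tilde y}\mid\beta]=\langle\mathsf T,\eta^{\otimes k}\rangle\,\mathbb E[e^{\eta^\top\tilde y}\mid\beta],$$

which gives (b).

Given $\beta$, $\mathcal H(\mathsf T)$ lies in the $k$th Wiener chaos. Its variance is at most $k!\,\|W^{-1}\|^k\|\mathsf T\|^2$, and $\|W^{-1}\|\le1+vK^2$. Gaussian hypercontractivity gives (c). ∎

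*Proof of Lemma A.3.* Let $\chi=1_{[-2\tau,2\tau]}/\mu([-2\tau,2\tau])$. By Assumption 3.1, $\chi\le2$. Define

$$c_b(x)=\chi(x)\,[u^b]\big(e^{-ux}N(u)\big).$$

Then $c_b=0$ for $b<b_0$. Cauchy's estimate on the circle of radius $\sqrt b$ gives the bound on $c_b$. Finally, $\sum_bu^bc_b(x)=\chi(x)e^{-ux}N(u)$, and the $\mathbb E_u$-mean of $\chi(x)e^{-ux}$ is $1/M(u)$. ∎

*Proof of Lemma A.4.* Let $V=W+\kappa_2\tilde X\tilde X^\top$. By (4), $\|V-I_n\|\le|v-\kappa_2|/v$. With $w_j=t\,x_j^\top\xi$,

$$\sum_k\frac{t^k}{k!}\mathfrak s[\mathcal A(\xi^{\otimes k})](\eta)=e^{t\xi^\top W\eta}\prod_j\frac{M(w_j+u_j)}{M(w_j)M(u_j)}=e^{t\xi^\top V\eta}\prod_j\Big(1+\sum_{a\ge1}w_j^a\frac{N_a(u_j)}{M(u_j)}\Big), \tag{B.3}$$

where

$$N_a(u)=[w^a]\,\frac{e^{-\kappa_2wu}M(w+u)}{M(w)}.$$

Each $N_a$ is entire with $|N_a(u)|\le C_ae^{C|u|^2}$, by Cauchy's estimate in $w$. Clearly $N_a(0)=0$. Moreover $N_1=M'-(\kappa_1+\kappa_2u)M$ vanishes to second order. Lemma A.3 therefore gives

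$$\frac{N_a(u)}{M(u)}=\sum_{b\ge1,\ a+b\ge3}u^b\,\mathbb E_u[c_{ab}],\qquad\sup|c_{ab}|\le\frac{C^b}{\sqrt{b!}}\quad(a\le k).$$

Expand the product in (B.3) over distinct indices $j_1,\dots,j_\nu$. The corresponding $\beta_j$ are independent under $\mathbb E_\eta$. By Lemma A.2(b) and linearity, $\mathcal A(\mathsf T)$ has the same symbol as

$$\mathcal H(V^{\otimes k}\mathsf T)+\sum_{\nu=1}^k\sum_{\mathbf a,\mathbf b}\frac{k!}{a_0!\,\nu!}\,\mathcal H(\mathsf T_{\mathbf a,\mathbf b}), \tag{B.4}$$

provided this series converges in $L^2$. The inner sum runs over $a_0\ge0$ and $a_i,b_i\ge1$, with $a_0+\dots+a_\nu=k$ and $a_i+b_i\ge3$ for $i\ge1$. The tensors are

$$\mathsf T_{\mathbf a,\mathbf b}=\Big(V^{\otimes a_0}\otimes\big[(Y_{b_1}\otimes\dots\otimes Y_{b_\nu})\,\Xi\,(Y_{a_1}\otimes\dots\otimes Y_{a_\nu})^\top\big]\Big)\mathsf T.$$

The matrix $\Xi$ is diagonal, of size $p^\nu$. Its entry at $(j_1,\dots,j_\nu)$ is $\prod_ic_{a_ib_i}(\beta_{j_i})$ if the indices are distinct, and zero otherwise.

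By (A.1), for every $\beta$,

$$\|\mathsf T_{\mathbf a,\mathbf b}\|\le C\|\mathsf T\|\prod_{i=1}^\nu\frac{C^{b_i}\lambda^{(a_i+b_i-2)/2}}{\sqrt{b_i!}}.$$

This tensor has order $l=a_0+\sum_ib_i$, and $l!\le(k+1)^l\,a_0!\prod_ib_i!$. Lemma A.2(c) thus gives

$$\|\mathcal H(\mathsf T_{\mathbf a,\mathbf b})\|_2\le C\|\mathsf T\|\prod_{i=1}^\nu C^{b_i}\lambda^{(a_i+b_i-2)/2}.$$

For small $\lambda_0$, the sum over each $b_i$ is geometric. It is $O(\sqrt\lambda)$, because $a_i+b_i\ge3$. So the series in (B.4) converges, with norm at most $C\sqrt\lambda\,\|\mathsf T\|$.

Finally, $\|\mathcal H(V^{\otimes k}\mathsf T-\mathsf T)\|_2\le C|v-\kappa_2|\,\|\mathsf T\|$. Since $\mathcal A(\mathsf T)$ is a function of $y$, Lemma A.2(a) identifies it with the conditional expectation of (B.4) given $y$. Jensen's inequality completes the proof. ∎
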